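\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y_N}
\newcommand{\F}{\boldsymbol F}
\newcommand{\STO}{\boldsymbol{\mathcal F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title[Uniformly Expanding Coupled Maps: An Elementary Proof]
{Uniformly Expanding Coupled Maps: An Elementary Proof of Invariance and Propagation of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Ekstroem, Tanzi and Tenaglia on systems of $N$ heterogeneously coupled expanding circle maps. The theorem states that the dynamics preserves a class of weakly dependent densities, and that on this class its one-coordinate marginals after one step agree with those of a self-consistent transfer operator, up to $O(N^{-1})$ in total variation and $O(N^{-1/2})$ in a derivative norm. The proof rests on two facts: convolution with a product measure preserves weak dependence, and the derivatives of the Jacobian can be estimated by counting distinct indices. It uses only calculus and the Cauchy--Schwarz inequality. Dobrushin's condition, F\"ollmer's covariance estimate and concentration inequalities are not needed. We also recover propagation of chaos, uniformly in time, at rate $O(\log N/N)$.
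\end{abstract}
\maketitle

\section{Introduction}

In a globally coupled map, $N$ units evolve in discrete time, each under its own local map and an average of pair interactions with the others \cite{Kaneko}. For large $N$ this average should be close to its expectation, so that any fixed group of units stays nearly independent. This is propagation of chaos \cite{Sznitman}. Replacing the average by its expectation defines the \emph{self-consistent transfer operator} (STO), whose ergodic theory is developed in \cite{Keller,Galatolo}.

For deterministic uniformly expanding maps, Ekstroem, Tanzi and Tenaglia \cite{ETT} justified this approximation for all times. Their main result, \cite[Theorem~3.4]{ETT}, provides an invariant class of \emph{quasi-product} densities and bounds the one-step error on that class. The purpose of this paper is to prove that theorem by a short and elementary argument. Among related results, Cheng \cite{Cheng} treats finite time intervals by relative entropy, and Tenaglia and Tanzi \cite{TT} obtain uniform-in-time bounds in the presence of noise.

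The proof in \cite{ETT} writes the coupled map as a diffeomorphism followed by a diagonal linear map. The diffeomorphism is handled by a series of separate estimates on its inverse and its Jacobian determinant. The linear map is handled by placing a Gibbs measure on its inverse branches, verifying Dobrushin's condition, and applying F\"ollmer's covariance estimate \cite{Follmer}. The one-step bounds then require Chatterjee's concentration inequality \cite{Chatterjee}, a perturbation lemma for transfer operators, and a separate analysis of marginals.

We make three simplifications. First, pushing forward by the linear map and taking marginals are the same operation: up to a dilation, each is a \emph{convolution with a product measure}. Such a convolution can be performed one coordinate at a time, and a scalar recursion bounds its effect (Lemma~\ref{lem:conv}). Second, all estimates for the diffeomorphism are cases of one rule: \emph{each additional distinct index contributes a factor of order $1/N$}. The rule survives the products and sums produced by the chain rule, so no term has to be estimated separately (Lemma~\ref{lem:count}). Third, the two moments of the interaction which give the total variation bound also give the derivative bound, so concentration can be dropped.

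Several ideas are taken from \cite{ETT}: the factorisation of the map (their Lemma~C.2), the Taylor expansion and moment computation behind the total variation bound (their Appendix~E), and the summation of errors over time (their Section~5). The recursion $b\mapsto b+b^2/16$ is also theirs; they use it for marginals, in the proof of their Lemma~5.2. What is added here is that, with two more steps, it applies to any product convolution and hence to the dynamics, where it gives exactly the constants they obtain from F\"ollmer's theorem. Stability of Gibbs measures under single-site transformations has been studied through Dobrushin's condition in \cite{KO}. The counting rule is modelled on the familiar order $N^{1-m}$ of $m$-particle correlations in mean-field systems; see \cite{Duerinckx}.

Sections~\ref{sec:setup} and~\ref{sec:results} contain the setting and the statements. The theorem is proved in Section~\ref{sec:main} together with Appendices~\ref{app:inv} and~\ref{app:prod}, and propagation of chaos is deduced in Section~\ref{sec:cor}. Appendix~\ref{app:thr}, on which nothing else depends, shows that the method also reaches the explicit expansion threshold used in the proof in \cite{ETT}. We do not revisit the concentration inequality, the lower bound or the fluctuation results of that paper.

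\subsection{Notation}
Let $\T=\R/\Z$ and $\|v\|_{C^r}=\max_{|\alpha|\le r}\|\partial^\alpha v\|_\infty$. Integrals with no measure indicated are Lebesgue integrals. We identify circle maps with fixed lifts and measures with their densities, so that $\|\cdot\|_{\TV}=\|\cdot\|_1$. The marginal of $\mu$ on the coordinates in $S$ is $\Pi_S\mu$, and $\Pi_i=\Pi_{\{i\}}$. A \emph{test function} is a smooth $\varphi:\T\to[-1,1]$; thus $\|v\|_1=\sup_\varphi\int\varphi v$.

\section{Setup}\label{sec:setup}

Let $N\ge2$. Given maps $f_i:\T\to\T$ and interactions $h_{ij}:\T^2\to\R$, the coupled map $\F:\T^N\to\T^N$ has components
\begin{equation}\label{eq:F}
F_i(x)=f_i(x_i)+\frac1N\sum_{j\ne i}h_{ij}(x_i,x_j)\mod 1.
\end{equation}

\subsection{Regularity assumptions}
Let $K\ge0$, $E>0$ and $\kappa>1+E$.

\begin{assumption}\label{ass}
All $f_i$ and $h_{ij}$ are $C^3$, and
\[
\inf|f_i'|>\kappa,\qquad \|f_i''\|_\infty,\ \|f_i'''\|_\infty\le K,\qquad \|h_{ij}\|_{C^3}\le E.
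\]
\end{assumption}

\subsection{Self-consistent transfer operator}
For a probability measure $\mu$ on $\T^N$, let $\F_\mu$ be the product map with components
\[
F_{\mu,i}(x_i)=f_i(x_i)+\frac1N\sum_{j\ne i}\int h_{ij}(x_i,y)\,d\Pi_j\mu(y)\mod 1.
\]
The STO is $\STO\mu=(\F_\mu)_*\mu$. Observe that $\F_\mu$ is again of the form \eqref{eq:F}, with interactions independent of their second argument, and satisfies Assumption~\ref{ass} with the same constants as $\F$.

\section{Results}\label{sec:results}

\begin{definition}[{\cite[Definition~3.1]{ETT}}]
The class $\Y(a,M,\gamma)$ consists of the positive $C^2$ probability densities $\rho$ on $\T^N$ such that, everywhere and for all $i\ne j$,
\[
|\partial_i\log\rho|\le a,\qquad |\partial_{ii}\log\rho|\le M,\qquad |\partial_{ij}\log\rho|\le\gamma/N.
\]
\end{definition}

On this class put $d_N(\mu,\nu)=\max_i\|(\Pi_i\mu-\Pi_i\nu)'\|_1$.

\begin{theorem}\label{thm:main}
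Fix $a,M>0$. There are $c\in(0,1/16)$ and $\bar C>0$, depending only on $a$ and $M$, with the following property. Suppose that
\begin{equation}\label{eq:hyp}
1+K\le c\kappa,\qquad 4E/\kappa\le\gamma\le c.
\end{equation}
Let $N\ge2$, let $\F$ satisfy Assumption~\ref{ass}, and write $\Y=\Y(a,M,\gamma)$. Then
\begin{equation}\label{eq:inv}
\F_*\Y\subset\Y,\qquad \STO(\Y)\subset\Y,
\end{equation}
and every $\mu\in\Y$ satisfies
\begin{equation}\label{eq:step}
d_N(\F_*\mu,\STO\mu)\le\frac{\bar C}{\sqrt N},\qquad
\max_i\|\Pi_i\F_*\mu-\Pi_i\STO\mu\|_{\TV}\le\frac{\bar C}N.
\end{equation}
\end{theorem}

This contains \cite[Theorem~3.4]{ETT}. Indeed, take $a=M=1$. Given $K$, condition \eqref{eq:hyp} holds with $\gamma=E$ for every $\kappa\ge(1+K)/c$ and every $E\le c$. The statement above also lets one prescribe $a$ and $M$, and allows $E$ to be as large as $c\kappa/4$.

\begin{corollary}[Propagation of chaos]\label{cor}
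The constant $c$ can be chosen so that, under the hypotheses of Theorem~\ref{thm:main}, for every $\mu\in\Y$, every integer $t\ge0$ and every set $S$ of $k\ge1$ coordinates,
\[
\Bigl\|\Pi_S\F_*^t\mu-\bigotimes_{i\in S}\Pi_i\STO^{\,t}\mu\Bigr\|_{\TV}
\le C\,\frac{k(k-1)+k\min\{t,\log(2N)\}}N,
\]
where $C$ depends only on $a$ and $M$.
\end{corollary}

This gives both the fixed-time and the uniform bound of \cite[Corollary~3.5]{ETT}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Except in Appendix~\ref{app:thr}, we assume \eqref{eq:hyp} with $c<1/16$, so that
\begin{equation}\label{eq:standing}
\kappa\ge1,\qquad K+E\le\kappa/4,\qquad\gamma\le1.
\end{equation}
The letter $C$ denotes constants depending only on $a$ and $M$; in particular they do not depend on $c$. The proof has three ingredients.

\begin{proposition}\label{prop:inv}
If $c$ is small enough, then $\F_*\Y\subset\Y$.
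\end{proposition}

\begin{lemma}\label{lem:prod}
For $\mu\in\Y$, put $p_i=\Pi_i\mu$ and $\theta_S=\Pi_S\mu/\prod_{i\in S}p_i$. Then $|p_i'|+|p_i''|\le Cp_i$. Moreover, if $|S|=k$ and $i\in S$, then
\[
|\partial_i\log\theta_S|\le\frac{C(k-1)}N,\qquad|\log\theta_S|\le\frac{Ck(k-1)}N.
\]
\end{lemma}

These are proved in Appendices~\ref{app:inv} and~\ref{app:prod}. The third ingredient is an integration by parts.

\begin{lemma}\label{lem:parts}
Let $T=f_i+v$, where $v:\T\to\R$ and $\|v\|_{C^3}\le E$. For $n\in\{1,2\}$, $g\in C^n(\T)$ and every test function $\varphi$,
\[
\Bigl|\int\varphi^{(n)}(T)\,g\Bigr|\le C\kappa^{-n}\sum_{r=0}^n\|g^{(r)}\|_1.
\]
\end{lemma}

\begin{proof}
Since $|T'|\ge\kappa/2$ and $|T''|,|T'''|\le\kappa/4$, we have $\|1/T'\|_{C^2}\le2/\kappa$. Now apply the identity $\int\psi'(T)g=-\int\psi(T)\,(g/T')'$ a total of $n$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
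Proposition~\ref{prop:inv}, applied to $\F$ and to each $\F_\mu$, gives \eqref{eq:inv}. To prove \eqref{eq:step}, fix $i$ and $\mu\in\Y$ with density $\rho$. Write
\[
\Delta(x)=F_i(x)-F_{\mu,i}(x_i)=\frac1N\sum_{j\ne i}g_j(x_i,x_j),\qquad
g_j(s,y)=h_{ij}(s,y)-\int h_{ij}(s,\cdot)\,p_j.
\]
For $r\le2$, the function $\partial_s^rg_j(s,y)$ is bounded by $2E$ and integrates to zero against $p_j(y)\,dy$. By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:theta}
|\theta_S-1|+|\partial_i\theta_S|\le C/N\qquad(i\in S,\ |S|\le3).
\end{equation}

\emph{Step 1: two moments of $\Delta$.}
Let $w(x_i)$ be the integral of $\Delta\rho$ over all coordinates other than $x_i$. Because $g_j$ is centred,
\[
w(s)=\frac{p_i(s)}N\sum_{j\ne i}\int g_j(s,y)\bigl(\theta_{\{i,j\}}(s,y)-1\bigr)p_j(y)\,dy.
\]
Next expand the square in $\int(\partial_i^r\Delta)^2\rho$, for $r\le2$. Each of the $N-1$ diagonal terms is at most $4E^2/N^2$. A term with indices $j\ne l$ would vanish if the marginal $p_ip_jp_l\,\theta_{\{i,j,l\}}$ were replaced by $p_ip_jp_l$, so by \eqref{eq:theta} it is at most $CE^2/N^3$. Setting $\Lambda=\sum_{r=0}^2|\partial_i^r\Delta|$, and using \eqref{eq:theta} and $|p_i'|\le Cp_i$ in the formula for $w$, we obtain
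\begin{equation}\label{eq:moments}
\|w\|_1+\|w'\|_1\le\frac{CE}N,\qquad\int\Lambda^2\rho\le\frac{CE^2}N.
\end{equation}

\emph{Step 2: Taylor's formula.}
Put $T_\sigma=F_{\mu,i}+\sigma\Delta$ for $\sigma\in[0,1]$. As a function of $x_i$ this is a convex combination of $F_{\mu,i}$ and $F_i$, so Lemma~\ref{lem:parts} applies to it. Since $\rho\in\Y$, Leibniz's rule gives $|\partial_i^r(\Delta^m\rho)|\le C\Lambda^m\rho$ for $r\le2$ and $m\in\{1,2\}$. Apply Lemma~\ref{lem:parts} in $x_i$ and integrate over the other coordinates. By \eqref{eq:moments}, Cauchy--Schwarz and $E\le\kappa$,
\begin{equation}\label{eq:rem}
\Bigl|\int\varphi''(T_\sigma)\Delta^m\rho\Bigr|\le\frac C{\kappa^2}\int\Lambda^m\rho\le CN^{-m/2}\qquad(m=1,2).
\end{equation}
The function $v=\Pi_i\F_*\mu-\Pi_i\STO\mu$ is $C^2$ by \eqref{eq:inv}, and $\int\psi v=\int[\psi(T_1)-\psi(T_0)]\rho$ for every smooth $\psi$. Expand in $\sigma$ to first order with $\psi=-\varphi'$, and to second order with $\psi=\varphi$:
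\begin{align*}
\int\varphi v'&=-\int_0^1\!\!\int\varphi''(T_\sigma)\Delta\rho\,dx\,d\sigma,\\
\int\varphi v&=\int\varphi'(F_{\mu,i})\,w+\int_0^1(1-\sigma)\int\varphi''(T_\sigma)\Delta^2\rho\,dx\,d\sigma.
\end{align*}
The term containing $w$ is at most $C/N$, by Lemma~\ref{lem:parts} and \eqref{eq:moments}. The other two are bounded by \eqref{eq:rem}. Taking the supremum over test functions gives $\|v'\|_1\le CN^{-1/2}$ and $\|v\|_1\le C/N$.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

We sum the errors as in \cite[Section~5]{ETT}. The measures $\mu_t=\F_*^t\mu$ and $\nu_t=\STO^{\,t}\mu$ belong to $\Y$. Put $e_t=\max_j\|\Pi_j\mu_t-\Pi_j\nu_t\|_1$. Fix $i$, and write $p_t=\Pi_i\mu_t$, $q_t=\Pi_i\nu_t$ and $\mathcal L_t=(F_{\mu_t,i})_*$. Then
\begin{equation}\label{eq:rec}
p_{t+1}-q_{t+1}=\mathcal L_t(p_t-q_t)+\xi_t+\tau_t,
\end{equation}
where $\xi_t=p_{t+1}-\mathcal L_tp_t$ and $\tau_t=\mathcal L_tq_t-q_{t+1}$ have mean zero. By \eqref{eq:step}, $\|\xi_t\|_1\le\bar C/N$ and $\|\xi_t'\|_1\le\bar C$.

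A $C^1$ function $v$ of mean zero satisfies $\|\mathcal L_tv\|_1\le\|v\|_1\le\|v'\|_1$. The function $\delta=F_{\mu_t,i}-F_{\nu_t,i}$ satisfies $\|\delta\|_{C^2}\le Ee_t$, and
\[
\int\varphi\,(\mathcal L_tv)'=-\int\varphi'(F_{\mu_t,i})\,v,\qquad
\int\varphi\,\tau_t'=-\int_0^1\!\!\int\varphi''(F_{\nu_t,i}+\sigma\delta)\,\delta\,q_t\,dx\,d\sigma.
\]
Lemma~\ref{lem:parts}, with the bound $|q_t'|+|q_t''|\le Cq_t$ from Lemma~\ref{lem:prod}, therefore gives
\[
\|(\mathcal L_tv)'\|_1\le\frac C\kappa\|v'\|_1\le\frac12\|v'\|_1,\qquad
\|\tau_t'\|_1\le\frac{CE}{\kappa^2}\,e_t\le\frac14e_t,
\]
provided $c$ is small. Iterating \eqref{eq:rec} from $p_0=q_0$ and maximising over $i$, we find
\[
e_t\le\sum_{n=0}^{t-1}\Bigl(\bar C\min\{N^{-1},2^{-n}\}+2^{-n-2}e_{t-1-n}\Bigr).
\]
The coefficients $2^{-n-2}$ sum to at most $1/2$, so
\[
\max_{s\le t}e_s\le2\bar C\sum_{n=0}^{t-1}\min\{N^{-1},2^{-n}\}\le\frac{C\min\{t,\log(2N)\}}N.
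\]
Replacing one factor at a time shows that $\bigotimes_{i\in S}\Pi_i\mu_t$ is within $ke_t$ of $\bigotimes_{i\in S}\Pi_i\nu_t$ in total variation. Finally, Lemma~\ref{lem:prod} for $\mu_t$ and the inequality $1-\theta\le-\log\theta$ give
\[
\Bigl\|\Pi_S\mu_t-\bigotimes_{i\in S}\Pi_i\mu_t\Bigr\|_1
=2\int(1-\theta_S)_+\prod_{i\in S}\Pi_i\mu_t\le\frac{Ck(k-1)}N.
\]
The corollary follows from the triangle inequality.\qed

\appendix

\section{Proof of invariance}\label{app:inv}

\subsection{Convolution with a product measure}

\begin{lemma}\label{lem:conv}
Let $\rho\in\Y(a,M,\gamma)$, with arbitrary $a,M>0$ and $0<\gamma<16$. For every product probability measure $m=m_1\otimes\dots\otimes m_N$ on $\T^N$,
\[
\rho*m\in\Y\Bigl(a,\ M+a^2,\ \frac{(1+a/4)^2}{1-\gamma/16}\,\gamma\Bigr).
\]
\end{lemma}

\begin{proof}
Let $e^V$ be a positive $C^2$ density and $\nu$ a probability measure. Fix $x$ and put $X=x-s$, where the law of $s$ is proportional to $e^{V(x-s)}\nu(ds)$. Differentiation under the integral gives
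\begin{equation}\label{eq:cov}
\begin{aligned}
\partial_k\log(e^V*\nu)(x)&=\mathbb E\,\partial_kV(X),\\
\partial_{kl}\log(e^V*\nu)(x)&=\mathbb E\,\partial_{kl}V(X)+\operatorname{Cov}\bigl(\partial_kV(X),\partial_lV(X)\bigr).
\end{aligned}
\end{equation}
This yields the bounds $a$ and $M+a^2$ for every convolution of $\rho$.

By relabelling, it remains to bound $\partial_{12}\log(\rho*m)$. Convolve in the coordinates $N,N-1,\dots,1$, in this order. That is, set $V_N=\log\rho$, and let $e^{V_{n-1}}$ be the convolution of $e^{V_n}$ with $m_n$ in the $n$-th coordinate. When \eqref{eq:cov} is applied to this step, only the $n$-th coordinate of $X$ is random. Since $\T$ has diameter $1/2$, the variable $\partial_kV_n(X)$ lies in an interval of length $\frac12\|\partial_{kn}V_n\|_\infty$. It also lies in $[-a,a]$. Hence
\begin{equation}\label{eq:sd}
\sqrt{\operatorname{Var}\partial_kV_n(X)}\le\min\bigl\{\tfrac14\|\partial_{kn}V_n\|_\infty,\ a\bigr\}.
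\end{equation}

For $n\ge2$ let $b_n=\max_{k<l\le n}\|\partial_{kl}V_n\|_\infty$, so that $b_N\le\gamma/N$. By \eqref{eq:cov}, \eqref{eq:sd} and Cauchy--Schwarz,
\[
b_{n-1}\le b_n+b_n^2/16\qquad(n\ge3).
\]
Since $b+b^2/16\le(1/b-1/16)^{-1}$ for $0<b<16$, downward induction gives
\[
b_n\le\Bigl(\frac N\gamma-\frac{N-n}{16}\Bigr)^{-1}\le\frac{\gamma}{N(1-\gamma/16)}.
\]
In the last two steps, $n=2$ and $n=1$, use the bound $a$ in \eqref{eq:sd} for $k=n$, and the other bound for $k=3-n$. This gives $\|\partial_{12}V_{n-1}\|_\infty\le(1+a/4)\|\partial_{12}V_n\|_\infty$. Thus $\|\partial_{12}V_0\|_\infty\le(1+a/4)^2b_2$, and $V_0=\log(\rho*m)$.
\end{proof}

\subsection{Counting indices}

Fix $0<\eps\le1/N$. An \emph{array} is a family of functions $A_I$ on $\T^N$, indexed by lists $I\in\{1,\dots,N\}^r$ of a fixed length $r\ge1$. Let $\#I$ be the number of distinct entries of $I$, and let $[A]$ be the least constant such that
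\[
\|A_I\|_\infty\le[A]\,\eps^{\#I-1}\qquad\text{for all }I.
\]
We call $A$ \emph{tame} if $[A]\le C$.

\begin{lemma}\label{lem:count}
\textup{(i)} If the two factors in a product of arrays share an index, as in $A_{kr}B_{lsr}$, then $[AB]\le[A][B]$.

\textup{(ii)} If $A$ has $r\ge2$ indices and $A'$ is obtained by summing over one of them, then $[A']\le r[A]$.
\end{lemma}

\begin{proof}
For (i), lists with a common entry satisfy $\#(I,J)-1\le(\#I-1)+(\#J-1)$, and $\eps\le1$. For (ii), let $I$ be the list of the remaining indices. At most $r-1$ values of the summation index occur in $I$, and each other value contributes an extra factor $\eps$. The sum is therefore at most $(r-1+N\eps)[A]\,\eps^{\#I-1}$ in absolute value.
\end{proof}

\subsection{The invariant class}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Take $\eps=\gamma/N$, and let $\rho=e^V\in\Y$. By the definition of $\Y$, the arrays $\partial_kV$ and $\partial_{kl}V$ are tame.

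\emph{Step 1: factorisation.}
Let $d_i=\int f_i'$ be the degree of $f_i$. Since $f_i'$ takes the value $d_i$ somewhere, $|d_i|>\kappa$ and $|f_i'-d_i|\le K$. We have $\F=\mathsf D\circ\Theta$, where
\[
\mathsf D=\operatorname{diag}(d_1,\dots,d_N),\qquad\Theta(x)=x+u(x),\qquad u_i(x)=\frac{F_i(x)-d_ix_i}{d_i},
\]
and $u$ is periodic. Consider a derivative of $u_i$ of order $1$, $2$ or $3$. If it involves only $x_i$, it is bounded by $(K+E)/\kappa\le1/4$. If it involves exactly one other variable, it is bounded by $E/(\kappa N)\le\eps/4$. Otherwise it vanishes. In short,
\[
[\partial_ju_i],\ [\partial_{jk}u_i],\ [\partial_{jkl}u_i]\le1/4.
\]
In particular $Du$ has norm at most $1/2$ on $\ell^1$. By the contraction principle and the inverse function theorem, $\Theta$ is a $C^3$ diffeomorphism of $\R^N$. It commutes with integer translations, so it is also a diffeomorphism of $\T^N$. The matrix $Q=(D\Theta)^{-1}$ has norm at most $2$ on $\ell^1$, that is, $\sum_k|Q_{kj}|\le2$. From $Q=\mathrm{Id}-(Du)Q$ we get
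\[
|Q_{ij}|\le\mathbf 1_{i=j}+\tfrac14|Q_{ij}|+\tfrac12\eps,
\]
and so $[Q]\le2$.

\emph{Step 2: the diffeomorphism.}
Put $G=\log|\det D\Theta|$ and $U=\log\Theta_*\rho$, so that $U\circ\Theta=V-G$. The formula for the derivative of an inverse matrix, Jacobi's formula and the chain rule give
\begin{equation}\label{eq:chain}
\begin{aligned}
\partial_lQ_{ki}&=-\sum_{r,s}Q_{kr}\,(\partial_{ls}u_r)\,Q_{si},\\
\partial_kG&=\sum_{r,s}Q_{sr}\,\partial_{ks}u_r,\\
\partial_{kl}G&=\sum_{r,s}\bigl(Q_{sr}\,\partial_{kls}u_r+\partial_lQ_{sr}\,\partial_{ks}u_r\bigr),\\
(\partial_iU)\circ\Theta&=\sum_kQ_{ki}\,\partial_k(V-G),\\
(\partial_{ij}U)\circ\Theta&=\sum_{k,l}\bigl(Q_{ki}\,\partial_{kl}(V-G)+\partial_lQ_{ki}\,\partial_k(V-G)\bigr)Q_{lj}.
\end{aligned}
\end{equation}
In each product, every factor after the first shares an index with an earlier factor, and in each line at least one index is not summed. Lemma~\ref{lem:count}, applied from the top line down, shows that all five arrays are tame. For the last two this means that
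\[
\eta:=\Theta_*\rho\in\Y(C,C,C\gamma).
\]

\emph{Step 3: the linear map.}
Let $m$ be the uniform probability measure on the finite group $\ker\mathsf D=\prod_i(d_i^{-1}\Z/\Z)$. This is a product measure. The preimages of $\mathsf Dx$ are the points $x-s$ with $s\in\ker\mathsf D$, so
\begin{equation}\label{eq:dil}
(\mathsf D_*\eta)(\mathsf Dx)=(\eta*m)(x).
\end{equation}
If $c$ is small enough that $C\gamma\le1$ in Step~2, Lemma~\ref{lem:conv} gives $\eta*m\in\Y(C,C,C\gamma)$ with a larger $C$. By \eqref{eq:dil}, each derivative $\partial_i$ of $\log\mathsf D_*\eta$ carries an additional factor $1/d_i$. Hence
\[
\F_*\rho=\mathsf D_*\eta\in\Y\bigl(C/\kappa,\ C/\kappa^2,\ C\gamma/\kappa^2\bigr).
\]
As $1/\kappa\le c$, this class is contained in $\Y(a,M,\gamma)$ when $c$ is small.
\end{proof}

\section{Comparison to product}\label{app:prod}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Viewed as a function on $\T^N$, the marginal $p_S=\Pi_S\mu$ equals $\mu*m$, where $m_j=\delta_0$ for $j\in S$ and $m_j$ is Lebesgue measure otherwise. Lemma~\ref{lem:conv} gives $p_S\in\Y(a,M+a^2,C\gamma)$. For $S=\{i\}$ this proves the bound on $p_i'$ and $p_i''$, and in that case $\theta_S=1$.

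Let $k\ge2$ and fix $x_i$. The function $\partial_i\log\theta_S=\partial_ip_S/p_S-p_i'/p_i$ integrates to zero against $p_S$ over the other $k-1$ variables, so it vanishes at some value of them. Its derivative in any one of them is $\partial_{ij}\log p_S$, which is bounded by $C/N$. Thus $|\partial_i\log\theta_S|\le C(k-1)/N$. Finally, $\theta_S$ is a ratio of two continuous probability densities, so it equals $1$ somewhere. Moving from that point one coordinate at a time gives the bound on $\log\theta_S$.
\end{proof}

\section{An explicit expansion threshold}\label{app:thr}

Theorem~3.4 of \cite{ETT} asks only that $\kappa$ be large, but its proof works under the explicit condition of \cite[Proposition~4.1]{ETT},
\begin{equation}\label{eq:thr}
L\bigl(1+\sqrt K/2\bigr)<\kappa,\qquad L:=1+\frac K{4\kappa}.
\end{equation}
To reach this range it is enough to keep the leading terms in \eqref{eq:chain} and to choose the parameters as they do.

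\begin{proposition}
Under \eqref{eq:thr}, there are $a,\Gamma,E_0,\bar C>0$ and $M\ge1$, depending only on $K$ and $\kappa$, such that \eqref{eq:inv} and \eqref{eq:step} hold with $\gamma=\Gamma E<1/16$ whenever $\F$ satisfies Assumption~\ref{ass} with $E\le E_0$.
\end{proposition}

\begin{proof}
Let $E$ and $\gamma$ be small. Here $C$ depends on $K,\kappa$, while $C_a$ may also depend on $a$, and $O(\cdot)$ on both $a$ and $M$. We use the notation of Appendix~\ref{app:inv} with $\eps=E/N$; the derivative arrays of $u$ are still tame. Absolute values and inequalities of matrices are entrywise, and $P=P^2$ is the matrix with all entries $1/N$.

The mean distance from a point of $\T$ is $1/4$, so $|f_i'-d_i|\le K/4$ and $0<d_i/f_i'\le L$. With $A=\operatorname{diag}(f_i'/d_i)$ we have $|D\Theta-A|\le E(\mathrm{Id}+P)$. By the Neumann series $D\Theta$ is invertible, and
\[
|Q-A^{-1}|\le CE(\mathrm{Id}+P).
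\]
Thus $Q$ is tame. The map $\Theta$ is a covering homotopic to the identity, hence a diffeomorphism. In the formula for $\partial_kG$, the term $r=s=k$ is within $CE$ of $f_k''/f_k'$. At most $3N$ other terms are nonzero, and each is bounded by $CE/N$. Hence $|\partial_kG|\le K/\kappa+CE$.

The last line of \eqref{eq:chain} equals $Q^\top(D^2V)Q+Z$, where $[Z]\le C_a$ by Lemma~\ref{lem:count}. Since $|D^2V|\le M\,\mathrm{Id}+\gamma P$, the last two lines of \eqref{eq:chain} give, with $b=L(a+K/\kappa)$,
\[
\Theta_*\rho\in\Y\bigl(b+O(E),\ L^2M+C_a+O(E),\ L^2\gamma+O(E)\bigr).
\]
By Lemma~\ref{lem:conv} and \eqref{eq:dil}, $\F_*\rho\in\Y(a',M',\gamma')$ with
\[
a'=\frac b\kappa+O(E),\quad M'=\frac{L^2}{\kappa^2}M+C_a+O(E),\quad
\gamma'=\frac{L^2(1+b/4)^2}{\kappa^2}\,\gamma+O(E+\gamma^2).
\]
Now $L<\kappa$, and $b/\kappa<a$ exactly when $a>a_0:=LK/(\kappa(\kappa-L))$. At $a=a_0$ we have $b=LK/(\kappa-L)$, and the inequality $L(1+b/4)<\kappa$ is equivalent to \eqref{eq:thr}. Choose $a$ slightly above $a_0$, then $M$ large, then $\gamma=\Gamma E$ with $\Gamma$ large, and finally $E_0$ small. This gives $a'\le a$, $M'\le M$ and $\gamma'\le\gamma<1/16$. The same applies to each $\F_\mu$, which proves \eqref{eq:inv}.

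Besides invariance, the proof of \eqref{eq:step} used only $\gamma\le1$, $\max\{1,E\}\le\kappa$, and a bound on $\|1/T'\|_{C^2}$ in Lemma~\ref{lem:parts}. Since $|T'|\ge\kappa-E>1$, that proof applies here with constants depending on $K$ and $\kappa$.
\end{proof}

\end{document}
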